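\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ob}[thm]{Observation}

\newcommand{\hl}[1]{\textbf{\textit{#1}}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\ck}{\mathsf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Ad}{Ad}
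\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Lindblad Generators and Fock Product Systems\\ for Strongly Continuous Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that every \emph{strongly} continuous semigroup of completely positive contractions on the compact operators has a generator of Lindblad form and a Fock product system. A Markov semigroup on $\sB(H)$, in particular an $E_0$--semigroup, has these properties \emph{if and only if} it lets some positive operator with compact resolvent grow at most exponentially.
\end{abstract}

\section{Introduction}

Uniformly continuous semigroups of completely positive maps on $\sB(H)$ have been understood since 1976. By Gorini, Kossakowski and Sudarshan \cite{GKS76} and Lindblad \cite{Lin76}, their generators are
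\begin{equation}\label{lindblad}
x~\longmapsto~G^*x+xG+\sum_iL_i^*xL_i
\end{equation}
with bounded coefficients. Bhat \cite{Bha96} attached to every Markov semigroup one of the product systems introduced by Arveson \cite{Arv89}. Powers \cite{Pow99a} and Arveson \cite{Arv99} found that for \eqref{lindblad} this is a Fock system, that is, of type I. Barreto, Bhat, Liebscher and Skeide \cite{BBLS04} proved the corresponding theorem for von Neumann algebras, where the role of \eqref{lindblad} is taken by the result of Christensen and Evans \cite{CE79}. Skeide \cite{Ske07} then showed that continuous product systems over a unital $C^*$--algebra come from $E_0$--semigroups. He also admitted units that are merely continuous sections, so that their semigroups are only strongly continuous on the $C^*$--algebra. The existence theory is by now complete; see Skeide \cite{Ske16}. But we know of no theorem that identifies the product system of a general strongly continuous semigroup, even on the algebra $\sK(H)$ of compact operators.

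Behind this gap is the old problem of unbounded generators. Davies \cite{Dav77} showed that \eqref{lindblad} with suitable unbounded coefficients still determines a semigroup, the minimal solution. Semigroups of this kind are called \emph{standard}. There are nonstandard semigroups (Holevo \cite{Hol96}; Siemon, Holevo and Werner \cite{SHW17}), and there are $E_0$--semigroups of types II and III (Powers \cite{Pow87,Pow99b}; Tsirelson \cite{Tsi03}). Positive results have needed additional information. Davies \cite{Dav79} derived the form of the generator in the presence of an invariant pure state, and Androulakis and Ziemke \cite{AZ15} derived it under a hypothesis on the domain. Fock structure was established by Tsirelson \cite{Tsi98} for the noise of a unitary Brownian motion, and by Markiewicz \cite{Mar03} for quantized convolution semigroups. What has been missing is a condition on the semigroup itself that is equivalent to being standard.

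We give such a condition. The first step is Theorem \ref{fellerthm}: \emph{every strongly continuous semigroup of completely positive contractions on $\sK(H)$ is standard, and its product system is a Fock system.} Nothing is assumed about invariant states or domains. In particular, the theorem covers every semigroup of unital quantum channels. Next, call a self-adjoint operator $N\ge1$ an \emph{energy} for $T$ if $T_t(N)\le e^{ct}N$ for some $c$. For a Markov semigroup $T$ on $\sB(H)$, Theorems \ref{mthm} and \ref{spthm} say that
\begin{align*}
T\text{ is standard}&~\Longleftrightarrow~T\text{ is of type I}~\Longleftrightarrow~\text{some energy has compact resolvent},\\
T\text{ is spatial}&~\Longleftrightarrow~\text{some energy has a simple isolated lowest eigenvalue}.
\end{align*}
So the type of an $E_0$--semigroup can be read off from the spectra of its energies. Theorem \ref{mthm} also characterizes the standard semigroups that are not unital.

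Our models come from Markov chains. Reuter and Riley \cite{RR72} showed that a Feller chain on a countable set is the minimal chain of its rates. Spieksma \cite{Spi15} showed that a nonexplosive chain always has a Lyapunov function. In the quantum case, inequalities like $T_t(N)\le e^{ct}N$ occur in the sufficient conditions for nonexplosion of Chebotarev and Fagnola \cite{CF98}, and they are the subject of van Luijk's theory of energy-limited dynamics \cite{vLu25}. The two main new steps here are Proposition \ref{spprop}, which finds an evolution ``without jumps'' inside the semigroup, and Proposition \ref{enprop}, which constructs an energy from the product system.

\section{The product system of a CP--semigroup}\label{psSEC}

All Hilbert spaces are separable. Inner products are linear in the second argument, and $\psi^*$ denotes the functional $\AB{\psi,\cdot}$. For an operator $C$ we put $\Ad_C(x):=C^*xC$. We write $\Psi\preceq\Phi$ if $\Phi-\Psi$ is completely positive.

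A \hl{CP--semigroup} is a semigroup $T=(T_t)_{t\ge0}$ of normal completely positive contractions on $\sB(H)$, with $T_0=\mathrm{id}$, whose predual semigroup $(T_{t*})$ on the trace class is strongly continuous. It is a \hl{Markov semigroup} if every $T_t$ is unital. Following Arveson, we call $T$ \hl{spatial} if there is a strongly continuous semigroup $(C_t)$ on $H$ with $\Ad_{C_t}\preceq T_t$ for all $t$. The $C_t$ are then contractions.

\begin{ob}\label{obs}
(a) For the continuity of $T$ it suffices that $T_t(k)\to k$ weakly, as $t\downarrow0$, for every compact $k$. Indeed, if $\rho\ge0$ is of trace class, then the positive operators $T_{t*}(\rho)$ have trace at most $\tr\rho$ and converge weak$^*$ to $\rho$. This forces convergence in trace norm.

(b) Let $a\in\sB(H)$ be positive and injective. Then every compact operator is a norm limit of linear combinations of operators $x$ with $0\le x\le a$. Indeed, these combinations include all $(a^{1/2}\phi)(a^{1/2}\psi)^*$.
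\end{ob}

A \hl{product system} $E=(E_t)_{t\ge0}$ is a family of Hilbert spaces with $E_0=\C$ and associative identifications $E_s\otimes E_t=E_{s+t}$. A measurable one is an \hl{Arveson system}; we allow $E_t=\C$. A \hl{realization} of $T$ on $E$ is a family of contractions $V_t\colon H\rightarrow H\otimes E_t$ with $V_0=1$ and
\begin{equation}\label{real}
V_{s+t}~=~(V_s\otimes1_t)V_t,\qquad T_t(x)~=~V_t^*(x\otimes1_t)V_t,
\end{equation}
where $1_t$ is the identity of $E_t$. In the language of Hilbert modules, $V$ is a unit of the product system of correspondences $\sB(H,H\otimes E_t)$ over $\sB(H)$.

We recall three facts; see \cite{Bha96,BhSk00} and \cite[Chapters 8--10]{Arv03}. Every CP--semigroup has a minimal realization, which is contained in every other one and whose product system is an Arveson system, the \hl{Arveson system of $T$}. For a Markov semigroup this is the product system of its minimal dilation to an $E_0$--semigroup. And a Markov semigroup is spatial if and only if its Arveson system has a unit, that is, is not of type III. If the $V_t$ are unitary, then $T$ is an $E_0$--semigroup, $E$ is its Arveson system, and the $V_t^*$ form a left dilation in the sense of \cite{Ske07}. Every Arveson system occurs in this way; see \cite{Arv90,Ske06}.

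The \hl{Fock system} over a Hilbert space $\ck$ consists of the symmetric Fock spaces
\[
\Gamma_t~:=~\Gamma\bigl(L^2([0,t],\ck)\bigr)~=~\bigoplus_{n\ge0}L^2\bigl(\{t>r_n>\dots>r_1>0\},\ck^{\otimes n}\bigr).
\]
In $\Gamma_s\otimes\Gamma_t=\Gamma_{s+t}$ the first factor is moved to the interval $[t,t+s]$. We say $T$ is of \hl{type I} if it has a realization on a Fock system. This is the same as saying that the Arveson system of $T$ is a Fock system.\footnote{The projection onto a subsystem of a Fock system maps units to units or to zero. So the subsystem is generated by its units, and it is a Fock system by \cite{Arv89}. We allow $\ck=\{0\}$.}

\begin{defi}
A \hl{Lindblad pair} $(G,L)$ consists of the generator $G$ of a strongly continuous contraction semigroup $(C_t)$ on $H$ and a linear map $L\colon\dom G\rightarrow H\otimes\ck$ such that
\begin{equation}\label{pair}
\norm{L\psi}^2~\le~-2\re\AB{\psi,G\psi}\qquad(\psi\in\dom G).
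\end{equation}
\end{defi}

The $L_i$ in \eqref{lindblad} are the components of $L$ in a basis of $\ck$. By \eqref{pair}, $L$ is continuous for the graph norm of $G$, and $(J\psi)(r):=LC_r\psi$ extends to a contraction $J\colon H\rightarrow L^2(\R_+,H\otimes\ck)$ with
\begin{equation}\label{J}
\norm{C_t\psi}^2+\int_0^t\norm{J\psi(r)}^2\,dr~\le~\norm{\psi}^2,\qquad(JC_t\psi)(r)~=~(J\psi)(r+t).
\end{equation}
Put $T^{(0)}_t:=\Ad_{C_t}$ and
\begin{equation}\label{dyson}
\AB{\psi,T^{(n+1)}_t(x)\psi}~:=~\int_0^t\bigl\langle J\psi(r),(T^{(n)}_{t-r}(x)\otimes1)J\psi(r)\bigr\rangle\,dr.
\end{equation}
The sum $T^{\min}_t:=\sum_nT^{(n)}_t$ is the \hl{minimal semigroup} of $(G,L)$. It is the minimal solution of the Lindblad equation
\[
\tfrac{d}{dt}\AB{\phi,T_t(x)\psi}~=~\AB{G\phi,T_t(x)\psi}+\AB{\phi,T_t(x)G\psi}+\AB{L\phi,(T_t(x)\otimes1)L\psi}
\]
for $\phi,\psi\in\dom G$; see \cite{Dav77,Fag99}. As in \cite{SHW17}, a CP--semigroup is \hl{standard} if it is the minimal semigroup of some Lindblad pair. The next two statements are well known, and we include their short proofs.

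\begin{prop}\label{fockprop}
$T^{\min}$ is a CP--semigroup of type I.
\end{prop}

\begin{proof}
Define maps $V^n_t$ from $H$ into the $n$--particle part of $H\otimes\Gamma_t$ by $V^0_t:=C_t$ and
\[
(V^{n+1}_t\psi)(r_{n+1},\dots,r_1)~:=~\bigl[(V^n_{t-r_1}\otimes1_\ck)J\psi(r_1)\bigr](r_{n+1}-r_1,\dots,r_2-r_1).
\]
Then $T^{(n)}_t(x)=(V^n_t)^*(x\otimes1)V^n_t$. Induction with the inequality in \eqref{J} gives $\sum_{n\le m}T^{(n)}_t(1)\le1$, so $V_t:=\bigoplus_nV^n_t$ is a contraction. We have
\[
V^n_{s+t}~=~\sum_{a+b=n}(V^a_s\otimes1_t)V^b_t.
\]
On the set $r_1>t$ this follows from the identity in \eqref{J}. On the set $r_1<t$ it follows by induction on $n$, applied at the times $s$ and $t-r_1$. So \eqref{real} holds. Finally, $0\le T^{\min}_t(x)-C_t^*xC_t\le1-C_t^*C_t$ for $0\le x\le1$, which gives continuity.
\end{proof}

We mark Laplace transforms at $1$ by a hat, so that $\wh T(x)=\int_0^\infty e^{-t}T_t(x)\,dt$. For a Lindblad pair we define a normal completely positive contraction $\Pi$ on $\sB(H)$ by
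\[
\AB{\psi,\Pi(x)\psi}~:=~\int_0^\infty e^{-r}\AB{J\psi(r),(x\otimes1)J\psi(r)}\,dr.
\]

\begin{lem}\label{Pilem}
We have $\wh T^{\min}=\sum_n\Pi^n\circ\wh T^{(0)}$, and $\Pi^n(k)\to0$ weakly for every compact $k$.
\end{lem}

\begin{proof}
The formula is the Laplace transform of \eqref{dyson}. The operator $a:=\wh T^{(0)}(1)$ is positive and injective, and $\sum_n\Pi^n(a)\le1$. So $\Pi^n(x)\to0$ weakly whenever $0\le x\le a$. Now apply Observation \ref{obs}(b).
\end{proof}

\section{Feller semigroups}\label{felSEC}

\begin{defi}
A CP--semigroup is \hl{Feller} if $T_t(\sK(H))\subset\sK(H)$ for all $t$.
\end{defi}

The restriction of a Feller semigroup to $\sK(H)$ is weakly, hence strongly, continuous. Conversely, by Observation \ref{obs}(a), every strongly continuous semigroup of completely positive contractions on $\sK(H)$ extends to a Feller semigroup on the bidual $\sB(H)$. In particular, $\norm{T_t(p)-p}\to0$ for every rank-one projection $p$. The \emph{norm} convergence is the point. It says that no state orthogonal to $p$ can reach $p$ quickly.

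\begin{rem}
For a Markov chain the argument would now be short. A path that has left a state is unlikely to be back soon, so a path that is found there at a small time has probably never left. A quantum system cannot be watched in this way without changing its evolution. We therefore observe the environment instead. At each step we choose the observation so that the branch we keep is orthogonal to all branches we discard.
\end{rem}

Put $\ve:=1/200$. In the next two lemmas, $\Phi(x)=V^*(x\otimes1)V$ with a contraction $V\colon H\rightarrow H\otimes F$. Further, $p=\psi\psi^*$ is a rank-one projection, and $m\in\N$ is such that
\begin{equation}\label{noreturn}
\norm{\Phi^k(p)-p}~\le~\ve\qquad(0\le k\le3m).
\end{equation}
For a unit vector $u\in F$ put $C_u:=(1\otimes u^*)V$. Then $\Ad_{C_u}\preceq\Phi$. Hence $\Ad_B\preceq\Phi^k$ for every product $B$ of $k$ such operators.

\begin{lem}\label{greedy}
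There are unit vectors $u_1,\dots,u_{3m}\in F$ such that the vectors $\phi_k:=C_{u_k}\cdots C_{u_1}\psi$ satisfy
\[
\abs{\AB{\psi,\phi_k}}^2~\ge~1-3\ve,\qquad\norm{(1-p)\phi_k}^2~\le~\ve\qquad(0\le k\le3m).
\]
\end{lem}

\begin{proof}
The second estimate holds for every choice of the $u_k$, because
\[
\norm{(1-p)\phi_k}^2~\le~\AB{\psi,\Phi^k(1-p)\psi}~\le~1-\AB{\psi,\Phi^k(p)\psi}~\le~\ve.
\]
We obtain the first by induction, starting from $\phi_0=\psi$. Given $\phi_{k-1}$, let $\phi_k\otimes u_k$, with $\norm{u_k}=1$, be a term of largest norm in the Schmidt decomposition of $V\phi_{k-1}$. Then $\phi_k=C_{u_k}\phi_{k-1}$ and
\[
\Phi_*(\phi_{k-1}\phi_{k-1}^*)~=~\phi_k\phi_k^*+\rho_k,\qquad\rho_k\ge0,\qquad\rho_k\phi_k=0,\qquad\tr\rho_k\le\norm{\phi_{k-1}}^2-\norm{\phi_k}^2.
\]
Iterating, we find
\begin{equation}\label{exit}
\Phi_*^k(p)~=~\phi_k\phi_k^*+\sum_{i=1}^k\Phi_*^{k-i}(\rho_i).
\end{equation}
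Since $\norm{\phi_k}^2$ is the largest eigenvalue of $\Phi_*(\phi_{k-1}\phi_{k-1}^*)$, the inductive hypothesis gives
\[
\norm{\phi_k}^2~\ge~\AB{\phi_{k-1},\Phi(p)\phi_{k-1}}~\ge~1-4\ve~\ge~\tfrac12.
\]
So $\norm{\phi_i}^2\ge\frac12$ for all $i\le k$. By the second estimate, the component of $\psi$ orthogonal to $\phi_i$ has squared norm at most $2\ve$. As $\rho_i\phi_i=0$, we get $\AB{\psi,\rho_i\psi}\le2\ve\tr\rho_i$. With \eqref{noreturn} this gives $\tr(\rho_i\Phi^{k-i}(p))\le3\ve\tr\rho_i$. Evaluating \eqref{exit} at $p$ yields
\[
1-\ve~\le~\abs{\AB{\psi,\phi_k}}^2+3\ve\sum_{i=1}^k\tr\rho_i~\le~\abs{\AB{\psi,\phi_k}}^2+\tfrac32\ve.\qedhere
\]
\end{proof}

The estimate does not depend on $m$. Next we remove the dependence of $u_k$ on $k$.

\begin{lem}\label{stat}
There is a unit vector $u\in F$ such that $\abs{\AB{\psi,C_u^k\psi}}\ge\frac12$ for $0\le k\le m$.
\end{lem}

\begin{proof}
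For vectors $x,y,z$ of norm at most $1$ we have
\begin{equation}\label{angle}
1-\abs{\AB{x,z}}~\le~2(1-\abs{\AB{x,y}})+2(1-\abs{\AB{y,z}}).
\end{equation}
For unit vectors this follows from the triangle inequality after adjusting phases. The general case reduces to this one by adding mutually orthogonal components.

Let $V^{(k)}\colon H\rightarrow H\otimes F^{\otimes k}$ be the $k$--fold iterate of $V$, and put $v_k:=(\psi^*\otimes1)V^{(k)}\psi$. Then $\norm{v_k}\le1$, and for all unit vectors $w_1,\dots,w_k\in F$,
\[
\AB{\psi,C_{w_k}\cdots C_{w_1}\psi}~=~\AB{w_k\otimes\dots\otimes w_1,v_k}.
\]
Take $u_k$ and $\phi_k$ from Lemma \ref{greedy}, so that $\abs{\AB{\psi,\phi_k}}\ge1-2\ve$. For $0\le j\le2m$ put $U_j:=u_{j+m}\otimes\dots\otimes u_{j+1}$ and $B_j:=C_{u_{j+m}}\cdots C_{u_{j+1}}$. Then
\[
\AB{\psi,\phi_{j+m}}~=~\AB{U_j,v_m}\AB{\psi,\phi_j}+\AB{(1-p)B_j^*\psi,(1-p)\phi_j}.
\]
From $B_j^*pB_j\le\Phi^m(p)$ and \eqref{noreturn} we get $\norm{(1-p)B_j^*\psi}^2\le\ve$. So the last term has modulus at most $\ve$, and $\abs{\AB{U_j,v_m}}\ge1-3\ve$. By \eqref{angle},
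\[
\prod_{k=1}^m\abs{\AB{u_k,u_{k+j}}}~=~\abs{\AB{U_0,U_j}}~\ge~1-12\ve\qquad(1\le j\le2m).
\]
Multiply these $2m$ inequalities, and keep only the factors with $m<k+j\le2m$. As all factors are at most $1$, we obtain
\[
\prod_{l=m+1}^{2m}\,\prod_{k=1}^m\abs{\AB{u_k,u_l}}~\ge~(1-12\ve)^{2m}.
\]
So for some $l$ the vector $u:=u_l$ satisfies $\prod_{k=1}^m\abs{\AB{u_k,u}}\ge1-24\ve$. For $k\le m$ apply \eqref{angle} to $u^{\otimes k}$, $u_k\otimes\dots\otimes u_1$ and $v_k$. This gives $\abs{\AB{\psi,C_u^k\psi}}\ge1-52\ve\ge\frac12$.
\end{proof}

\begin{prop}\label{spprop}
Let $T$ be a CP--semigroup. If $\limsup_{t\downarrow0}\norm{T_t(p)-p}<1/200$ for some rank-one projection $p$, then $T$ is spatial.
\end{prop}

\begin{proof}
Write $p=\psi\psi^*$, and choose $b>0$ such that $\norm{T_t(p)-p}\le\ve$ for $t\le3b$. For $m\in\N$ put $\delta:=b/m$. Lemma \ref{stat}, applied to $\Phi=T_\delta$, gives a contraction $A_m$ with $\Ad_{A_m}\preceq T_\delta$ such that $a_k:=\AB{\psi,A_m^k\psi}$ satisfies $\abs{a_k}\ge\frac12$ for $k\le m$. Put $G_m:=(A_m-1)/\delta$. For $\lambda>0$ consider the contraction
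\[
R_m(\lambda)~:=~\lambda(\lambda-G_m)^{-1}~=~\sum_{k\ge0}(1-q)q^kA_m^k,\qquad q:=\frac1{1+\lambda\delta}.
\]

\emph{Phases.} By the Sz.-Nagy dilation theorem, $a_k=\int z^k\,d\mu(z)$ for a probability measure $\mu$ on the unit circle. For $\lambda=1$ we have $q^m\le1/(1+b)$, so
\[
\int\sum_k(1-q)q^k\bar z^ka_k\,d\mu(z)~=~\sum_k(1-q)q^k\abs{a_k}^2~\ge~\frac{b}{4(1+b)}.
\]
Hence, after replacing $A_m$ by $\bar zA_m$ for a suitable $z$ of modulus one,
\begin{equation}\label{nonzero}
\re\AB{\psi,R_m(1)\psi}~\ge~\frac{b}{4(1+b)}\qquad\text{for all }m.
\end{equation}

\emph{Convergence of the resolvents.} Fix a unit vector $\phi$ and $\lambda>0$. By convexity, for every projection $x$,
\begin{equation}\label{tight}
\norm{xR_m(\lambda)\phi}^2~\le~\tr(x\rho_{m,\lambda}),\qquad\rho_{m,\lambda}:=\sum_k(1-q)q^kT_{k\delta*}(\phi\phi^*).
\end{equation}
As $m\to\infty$, the $\rho_{m,\lambda}$ converge in trace norm to $\rho_\lambda:=\int_0^\infty\lambda e^{-\lambda t}T_{t*}(\phi\phi^*)\,dt$. Taking for $x$ projections of finite codimension, we see that $\{R_m(\lambda)\phi\colon m\in\N\}$ is relatively compact. We pass to a subsequence along which $R_m(\lambda)$ converges strongly, to $R(\lambda)$ say, for every $\lambda\in\N$. By the resolvent equation the $R(\lambda)$ have a common range, and
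\[
R(\lambda)R(1)~=~\frac{\lambda R(1)-R(\lambda)}{\lambda-1}~\longrightarrow~R(1)\qquad(\lambda\to\infty).
\]
Let $Z$ be a weak cluster point of $R(\lambda)$ as $\lambda\to\infty$. Put $x=1-\phi\phi^*$ in \eqref{tight}. Since $\rho_\lambda\to\phi\phi^*$, we find $Z\phi\in\C\phi$. As $\phi$ was arbitrary, $Z$ is a scalar. Moreover $ZR(1)=R(1)$, and $R(1)\ne0$ by \eqref{nonzero}. So $Z=1$, and the common range is dense.

\emph{The semigroup.} The second Trotter--Kato theorem \cite[Theorem III.4.9]{EN00} says that if the resolvents of a sequence of contraction semigroups converge strongly at one point to an operator with dense range, then the semigroups converge strongly to a strongly continuous semigroup. So $e^{tG_m}\to C_t$ for such a semigroup $(C_t)$. Now $e^{tG_m}=\sum_k\pi_kA_m^k$, where $(\pi_k)$ is the Poisson distribution with mean $t/\delta$. For a convex combination $B=\sum_k\pi_kB_k$ we have $\sum_k\pi_k\Ad_{B_k}-\Ad_B=\sum_k\pi_k\Ad_{B_k-B}$. Therefore
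\[
\Ad_{e^{tG_m}}~\preceq~\sum_k\pi_kT_{k\delta}.
\]
The right-hand side converges pointwise weakly to $T_t$ by the law of large numbers. Hence $\Ad_{C_t}\preceq T_t$.
\end{proof}

Once $(C_t)$ is available, the jump operator can be extracted by a compactness argument. This part of the proof is in the spirit of Davies \cite{Dav79}, where $(C_t)$ is supplied by the invariant pure state.

\begin{thm}\label{fellerthm}
Every Feller semigroup is standard, and hence of type I.
\end{thm}

\begin{proof}
By Proposition \ref{spprop} there is a contraction semigroup $C_t=e^{tG}$ with $\Ad_{C_t}\preceq T_t$. The maps $\Phi_\delta:=(T_\delta-\Ad_{C_\delta})/\delta$ are completely positive. For $\psi\in\dom G$,
\begin{equation}\label{rate}
\AB{\psi,\Phi_\delta(1)\psi}~\le~\frac{\norm{\psi}^2-\norm{C_\delta\psi}^2}{\delta}~\le~2\norm{\psi}\norm{G\psi},
\end{equation}
and the middle term tends to $-2\re\AB{\psi,G\psi}$ as $\delta\downarrow0$. Put $R:=(1-G)^{-1}$. By \eqref{rate}, the completely positive maps $\Psi_\delta:=\Ad_R\circ\Phi_\delta$ have norm at most $4$. Along some sequence $\delta\downarrow0$ they converge pointwise weakly on the separable algebra $\sK(H)$. The limit is completely positive. Since every nondegenerate representation of $\sK(H)$ is a multiple of the identity, the limit has the form $k\mapsto W^*(k\otimes1)W$ with a bounded $W\colon H\rightarrow H\otimes\ck$. Put $L:=W(1-G)$ on $\dom G$. For a projection $Q$ of finite rank,
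\[
\norm{(Q\otimes1)L\psi}^2~=~\lim\AB{\psi,\Phi_\delta(Q)\psi}~\le~-2\re\AB{\psi,G\psi}.
\]
So $(G,L)$ is a Lindblad pair.

Let $k$ be compact, $\psi=R\chi$ and $n:=\lfloor t/\delta\rfloor$. Telescoping gives
\[
\bigl\langle\psi,(T_{n\delta}-\Ad_{C_{n\delta}})(k)\psi\bigr\rangle~=~\sum_{i=0}^{n-1}\delta\,\bigl\langle C_{i\delta}\chi,\Psi_\delta(T_{(n-i-1)\delta}(k))C_{i\delta}\chi\bigr\rangle.
\]
The sets $\{C_r\chi\colon r\le t\}\subset H$ and $\{T_r(k)\colon r\le t\}\subset\sK(H)$ are norm compact, the second one by the Feller property. On such sets the convergence of $\AB{\eta,\Psi_\delta(y)\eta}$ is uniform in $\eta$ and $y$. In the limit we obtain
\begin{equation}\label{duhamel}
\AB{\psi,T_t(k)\psi}~=~\AB{C_t\psi,kC_t\psi}+\int_0^t\bigl\langle J\psi(r),(T_{t-r}(k)\otimes1)J\psi(r)\bigr\rangle\,dr.
\end{equation}
By continuity this holds for all $\psi\in H$.

Now let $k\ge0$. Iteration of \eqref{duhamel} gives $T_t(k)\ge T^{\min}_t(k)$. The Laplace transform of \eqref{duhamel} is $\wh T(k)=\wh T^{(0)}(k)+\Pi(\wh T(k))$, so
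\[
\wh T(k)~=~\sum_{i<n}\Pi^i(\wh T^{(0)}(k))+\Pi^n(\wh T(k)).
\]
Using the Feller property once more, $\wh T(k)$ is compact. Lemma \ref{Pilem} therefore gives $\wh T(k)=\wh T^{\min}(k)$. By continuity in $t$ we conclude $T_t(k)=T^{\min}_t(k)$ for all $t$, and by normality $T=T^{\min}$. The last assertion is Proposition \ref{fockprop}.
\end{proof}

\begin{cor}
Every Markov semigroup on $\sB(H)$ that preserves the trace is standard. Its minimal dilation is an automorphism semigroup or is cocycle conjugate to a CCR flow.
\end{cor}

\begin{proof}
The $T_t$ map trace class operators to trace class operators, so $T$ is Feller. The second statement is Arveson's classification \cite{Arv89} of the $E_0$--semigroups of type I.
\end{proof}

\section{The construction}\label{conSEC}

\begin{rem}
A semigroup of type I need not be Feller. A CCR flow $\vt$ maps no nonzero operator to a compact one at any time $t>0$. But it has a substitute for the Feller property. Take $\ck=\C$, and let $A$ be the operator on $L^2(\R_+)$ with the form $\int_0^\infty(\abs{f'(r)}^2+(2+r)\abs{f(r)}^2)\,dr$, without boundary condition. Its second quantization $\Gamma(A)$ has compact resolvent. Since cutting off an initial piece of $f$ and shifting the rest to the left decreases the form, $\vt_t(\Gamma(A))\le\Gamma(A)$. We first show that an inequality of this kind turns a semigroup into a Feller semigroup. Then we construct such an inequality for every semigroup of type I. There we can use only the part of this example that lives in the product system.
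\end{rem}

For a positive self-adjoint operator $N$ put $q_N(\psi):=\norm{N^{1/2}\psi}^2$, with the value $\infty$ outside $\dom N^{1/2}$.

\begin{defi}
A self-adjoint operator $N\ge1$ is an \hl{energy} for the CP--semigroup $T$, with \hl{rate} $c\ge0$, if
\[
\tr(N\,T_{t*}(\rho))~\le~e^{ct}\tr(N\rho)
\]
for all $t\ge0$ and all positive trace class operators $\rho$. We abbreviate this as $T_t(N)\le e^{ct}N$.
\end{defi}

In terms of a Kraus decomposition $T_t=\sum_i\Ad_{A_i}$, the condition reads
\begin{equation}\label{kraus}
\sum_iq_N(A_i\psi)~\le~e^{ct}q_N(\psi)\qquad(\psi\in H).
\end{equation}
The following is a quantum version of Doob's $h$--transform.

\begin{prop}\label{trprop}
Let $N$ be an energy for $T$ with rate $c$, and put $j:=N^{-1/2}$. There is a unique CP--semigroup $S$ on $\sB(H)$ such that
\begin{equation}\label{S}
S_t(jxj)~=~e^{-ct}jT_t(x)j\qquad(x\in\sB(H)).
\end{equation}
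If $S$ is spatial, then so is $T$. If $S$ is standard, then so is $T$.
\end{prop}

\begin{proof}
By \eqref{kraus}, the operators $B_i:=e^{-ct/2}N^{1/2}A_ij$ are everywhere defined and satisfy $\sum_iB_i^*B_i\le1$. The normal contraction $S_t:=\sum_i\Ad_{B_i}$ fulfills \eqref{S}. Since $j\sK(H)j$ is norm dense in $\sK(H)$, equation \eqref{S} determines $S_t$ and implies the semigroup law. Continuity follows from Observation \ref{obs}(a).

Suppose that $\Ad_{C'_t}\preceq S_t$ for a strongly continuous semigroup $C'_t=e^{tG'}$. Then
\[
e^{ct}\norm{jC'_t\psi}^2~\le~e^{ct}\AB{\psi,S_t(j^2)\psi}~\le~\norm{j\psi}^2.
\]
So $C_tj:=e^{ct/2}jC'_t$ defines a strongly continuous contraction semigroup $C_t=e^{tG}$. We have
\[
j\,(T_t-\Ad_{C_t})(x)\,j~=~e^{ct}(S_t-\Ad_{C'_t})(jxj).
\]
As $j$ has dense range, $\Ad_{C_t}\preceq T_t$. So $T$ is spatial.

Now let $S$ be the minimal semigroup of $(G',L')$, and define $G$ as above. The dense subspace $j\dom G'$ is contained in $\dom G$ and invariant under $(C_t)$. So it is a core for $G$, and on it $Gj=j(G'+\frac c2)$. Define $Lj\psi:=(j\otimes1)L'\psi$ for $\psi\in\dom G'$. From $S^{(0)}_t+S^{(1)}_t\preceq S_t$, evaluated at $j^2$, we get
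\[
\norm{jC'_t\psi}^2+\int_0^t\norm{(jC'_{t-r}\otimes1)L'C'_r\psi}^2\,dr~\le~e^{-ct}\norm{j\psi}^2.
\]
Differentiation at $t=0$ gives \eqref{pair} on the core. So $L$ extends by continuity to $\dom G$, and $(G,L)$ is a Lindblad pair. The maps $J$ and $J'$ of the two pairs are related by $(Jj\psi)(r)=e^{cr/2}(j\otimes1)J'\psi(r)$. Induction with \eqref{dyson} gives $jT^{(n)}_t(x)j=e^{ct}S^{(n)}_t(jxj)$ for all $n$. Summing over $n$ and comparing with \eqref{S}, we find $T=T^{\min}$.
\end{proof}

For the converse we isolate the property of the Fock system that matters.

\begin{defi}
A \hl{compact exhaustion} of a product system $E$ is a family of compact operators $k^m_t$ on $E_t$ ($t>0$, $m\in\N$) with $0\le k^m_t\le1$ such that
\[
k^m_{s+t}~\le~k^m_s\otimes1_t,
\]
and such that $k^m_t\to1_t$ strongly, as $m\to\infty$, for every $t$.
\end{defi}

\begin{lem}\label{exlem}
Every Fock system has a compact exhaustion.
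\end{lem}

\begin{proof}
Choose a self-adjoint operator $B\ge1$ on $\ck$ with compact resolvent. Let $A_t$ be the operator on $L^2([0,t],\ck)$ with the form
\[
\int_0^t\bigl(\norm{f'(r)}^2+\norm{B^{1/2}f(r)}^2\bigr)\,dr,
\]
without boundary conditions. It is the tensor sum of the Neumann Laplacian and $B$. So $A_t\ge1$, and $A_t$ has compact resolvent. Restricting $f$ from $[0,s+t]$ to $[t,t+s]$ shows that $A_{s+t}\ge A_s\oplus0$ in the sense of forms. Therefore the operators $g^m_t:=(1+A_t/m)^{-1}$ satisfy $g^m_{s+t}\le g^m_s\oplus1$. They are compact, have norm less than $1$, and tend strongly to $1$ as $m\to\infty$. Second quantization preserves the order of positive operators, and it maps compact operators of norm less than $1$ to compact operators. So $k^m_t:=\Gamma(g^m_t)$ is a compact exhaustion.
\end{proof}

\begin{prop}\label{enprop}
Suppose that $T$ has a realization on a product system with a compact exhaustion. Then $T$ has an energy $N$ with rate $1$ such that $N^{-1/2}\wh T(1)N^{-1/2}$ is compact.
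\end{prop}

\begin{proof}
Let $Q_m$ be projections of finite rank on $H$ that increase to $1$, and put
\[
X^m_t~:=~V_t^*(1-Q_m\otimes k^m_t)V_t.
\]
Then $0\le X^m_t\le1$, and \eqref{real} gives
\begin{equation}\label{X}
T_t(X^m_s)~=~V_{s+t}^*(1-Q_m\otimes k^m_s\otimes1_t)V_{s+t}~\le~X^m_{s+t}.
\end{equation}
For $\psi\in H$ the function $f(t):=\AB{\psi,X^m_t\psi}$ is measurable. Indeed, \eqref{X} implies
\[
f(s+t)~\ge~f(s)-\norm{T_{t*}(\psi\psi^*)-\psi\psi^*}_1,
\]
so $f$ has one-sided limits everywhere. We may therefore define $y_m:=\int_0^\infty e^{-t}X^m_t\,dt\ge0$. Put $h:=\wh T(1)$. The $y_m$ have three properties.
\begin{enumerate}
\item[(i)] $T_t(y_m)\le e^ty_m$. This follows from \eqref{X}.
\item[(ii)] $y_m\to0$ weakly. This follows by dominated convergence.
\item[(iii)] $h-y_m=\int_0^\infty e^{-t}V_t^*(Q_m\otimes k^m_t)V_t\,dt$ is compact. Indeed, the integrand is positive and compact, so by dominated convergence $\AB{\psi_i,(h-y_m)\psi_i}\to0$ for every weakly null sequence $(\psi_i)$.
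\end{enumerate}
Fix an orthonormal basis $(e_i)$ of $H$. By (ii), after passing to a subsequence, we may assume that $\sum_m\AB{e_i,y_me_i}<\infty$ for every $i$. The form
\[
q(\psi)~:=~\norm{\psi}^2+\sum_m\AB{\psi,y_m\psi}
\]
is then densely defined. It is closed, being an increasing limit of bounded forms. So $q=q_N$ for a self-adjoint operator $N\ge1$. By (i) and $T_t(1)\le1$, the inequality \eqref{kraus} holds with $c=1$.

Let $(\chi_i)$ be a weakly null sequence of unit vectors, and put $\psi_i:=N^{-1/2}\chi_i$. Then $q(\psi_i)=1$, and $(\psi_i)$ is weakly null. For every $M\in\N$, (iii) gives
\[
M\AB{\psi_i,h\psi_i}~=~\sum_{m\le M}\AB{\psi_i,y_m\psi_i}+\sum_{m\le M}\AB{\psi_i,(h-y_m)\psi_i}~\le~1+o(1).
\]
So $\AB{\psi_i,h\psi_i}\to0$, and $N^{-1/2}hN^{-1/2}$ is compact.
\end{proof}

We can now close the circle.

\begin{thm}\label{mthm}
For a CP--semigroup $T$ on $\sB(H)$ the following are equivalent.
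\begin{enumerate}
\item $T$ is standard.
\item $T$ is of type I.
\item $T$ has a realization on a product system with a compact exhaustion.
\item $T$ has an energy $N$ such that $N^{-1/2}T_t(k)N^{-1/2}$ is compact for all $t\ge0$ and all compact $k$.
\end{enumerate}
If $T$ is a Markov semigroup, then these conditions are also equivalent to the following one.
\begin{enumerate}
\item[5.] $T$ has an energy with compact resolvent.
\end{enumerate}
\end{thm}

\begin{proof}
$1\Rightarrow2$ is Proposition \ref{fockprop}, and $2\Rightarrow3$ is Lemma \ref{exlem}.

$3\Rightarrow4$. Take $N$ from Proposition \ref{enprop}. The operator $h=\wh T(1)$ is positive and injective, and $T_t(h)\le e^th$. So $N^{-1/2}T_t(x)N^{-1/2}$ is compact whenever $0\le x\le h$. Now apply Observation \ref{obs}(b).

$4\Rightarrow1$. By \eqref{S}, the semigroup $S$ of Proposition \ref{trprop} maps $j\sK(H)j$ into $\sK(H)$. So $S$ is Feller. By Theorem \ref{fellerthm} it is standard, and hence so is $T$.

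If $T$ is Markov, then $\wh T(1)=1$, so Proposition \ref{enprop} gives $3\Rightarrow5$. The implication $5\Rightarrow4$ is trivial.
\end{proof}

Theorem \ref{fellerthm} is the case $N=1$ of Condition 4. If we ask less of the spectrum of $N$, we obtain spatiality. We say $N$ has a \hl{gapped ground state} if the minimum of its spectrum is an isolated simple eigenvalue.

\begin{thm}\label{spthm}
A Markov semigroup on $\sB(H)$ is spatial if and only if it has an energy with a gapped ground state.
\end{thm}

\begin{proof}
Suppose $\Ad_{C_t}\preceq T_t$, and let $p$ be a rank-one projection. The operators $X_t:=1-C_t^*pC_t$ satisfy $T_t(X_s)\le X_{s+t}$. So
\[
N_\lambda~:=~1+\int_0^\infty\lambda e^{-\lambda t}X_t\,dt
\]
is an energy with rate $\lambda$. The adjoint semigroup $(C_t^*)$ is strongly continuous, so $N_\lambda\to2-p$ in norm as $\lambda\to\infty$. Hence $N_\lambda$ has a gapped ground state for large $\lambda$.

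Conversely, let $N$ be an energy with rate $c$ and a simple lowest eigenvalue $\nu$ with eigenprojection $p$. Suppose that $N\ge\nu+\gamma(1-p)$ with $\gamma>0$. For $\theta>0$ put $N':=1+\theta(N-\nu)\ge1$. Since $T$ is unital,
\[
T_t(N')~\le~e^{ct}N'+(e^{ct}-1)\theta\nu~\le~e^{c't}N',\qquad c':=c(1+\theta\nu).
\]
The second step uses Bernoulli's inequality. So $N'$ is an energy. Let $S$ and $j=N'^{-1/2}$ be as in Proposition \ref{trprop}. Then $S_t(j^2)=e^{-c't}j^2$ and $\norm{j^2-p}\le1/(\theta\gamma)$. Therefore
\[
\limsup_{t\downarrow0}\norm{S_t(p)-p}~\le~\frac2{\theta\gamma}.
\]
For large $\theta$, Proposition \ref{spprop} shows that $S$ is spatial. By Proposition \ref{trprop}, so is $T$.
\end{proof}

\begin{cor}\label{typecor}
An $E_0$--semigroup on $\sB(H)$ is of type I if and only if it has an energy with compact resolvent. It is of type III if and only if none of its energies has a gapped ground state. An Arveson system is a Fock system if and only if it has a compact exhaustion.
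\end{cor}

\begin{proof}
The first two statements are special cases of Theorems \ref{mthm} and \ref{spthm}. For the third, realize the Arveson system as that of an $E_0$--semigroup, and use Lemma \ref{exlem} together with $3\Rightarrow2$ in Theorem \ref{mthm}.
\end{proof}

Finally, we obtain a condition of Lyapunov type for nonexplosion that is necessary as well as sufficient.

\begin{cor}\label{explcor}
Let $(G,L)$ be a Lindblad pair with equality in \eqref{pair}. Its minimal semigroup $T$ is Markov if and only if it has an energy with compact resolvent.
\end{cor}

\begin{proof}
Necessity is contained in Theorem \ref{mthm}. Let $N$ be an energy with compact resolvent. Rescaling time, we may assume that it has rate $1$. Equality in \eqref{pair} gives $\wh T^{(0)}(1)=1-\Pi(1)$. So $\wh T(1)=1-\lim_n\Pi^n(1)$ by Lemma \ref{Pilem}, and we must show that this limit vanishes.

For $\Lambda>1$ put $y:=(N^{-1}+\Lambda^{-1})^{-1}$. Since $\AB{\psi,y\psi}=\inf_\phi\bigl(q_N(\phi)+\Lambda\norm{\psi-\phi}^2\bigr)$, the inequality \eqref{kraus} implies $T_t(y)\le e^ty$. The operators $x_t:=(y-e^{-t}T_t(y))/t$ are therefore positive, and $\Pi(\wh T(x_t))\le\wh T(x_t)$ by Lemma \ref{Pilem}. As $t\downarrow0$,
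\[
\wh T(x_t)~=~\frac1t\int_0^te^{-r}T_r(y)\,dr~\longrightarrow~y
\]
$\sigma$--weakly. Hence $\Pi(y)\le y$. The spectral projection $Q$ of $N$ for $[1,\Lambda]$ has finite rank, and $1\le Q+2y/\Lambda$. Lemma \ref{Pilem} now gives
\[
\lim_n\AB{\psi,\Pi^n(1)\psi}~\le~\frac2\Lambda\AB{\psi,y\psi}~\le~\frac2\Lambda q_N(\psi).
\]
Letting $\Lambda\to\infty$, we see that $\lim_n\Pi^n(1)$ vanishes on the dense subspace $\dom N^{1/2}$.
\end{proof}

\section{Concluding remarks}\label{remSEC}

By Theorem \ref{fellerthm}, the identification of the product system as a Fock system survives the passage from uniformly continuous to strongly continuous semigroups when the $C^*$--algebra is $\sK(H)$. Thus $E_0$--semigroups of type II or III are never minimal dilations of Feller semigroups, however singular their generators may be. The proof used the Feller property in three places, and each has a counterpart for Markov chains. Proposition \ref{spprop} excludes instantaneous states. Equation \eqref{duhamel} excludes entrance from infinity. The compactness of $\wh T(k)$ excludes a return after an explosion.

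Some restriction on the $C^*$--algebra is necessary. The heat semigroup is strongly continuous on the continuous functions on the circle. It dominates no nonzero multiplication operator at any positive time, because its transition probabilities have no atoms. We have not determined for which $C^*$--algebras the analogue of Theorem \ref{fellerthm} holds. Lemma \ref{greedy} depends on the existence of a minimal projection, and we do not know what should replace it in general.

We also make no claim of regularity for the coefficients. In Theorem \ref{mthm} the operator $L$ is only bounded relative to $G$, and it need not be closable. The energy in Proposition \ref{enprop} is built from the semigroup, and it need not be the Hamiltonian of a given physical model. In applications one would use the theorem in the other direction. If the expectation of one Hamiltonian with compact resolvent grows at most exponentially, in the sense of $T_t(N)\le e^{ct}N$, then the evolution is the minimal solution of a Lindblad equation, and its environment can be taken to be a Fock space. This is reminiscent of the proposal of Haag and Swieca \cite{HS65} to recognize particle structure by a compactness condition.

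Corollary \ref{typecor} separates the three types, but it says nothing about the systems within type II or type III. The spectral properties of the energies that lie between a gapped ground state and a compact resolvent are natural candidates for finer invariants of type II.

\end{document}
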